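\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathfrak D}
\newcommand{\m}{\mathfrak m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\AH}{\mathrm{AH}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Minimal generators of ramification subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

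\begin{abstract}
Let $K$ be a local field with finite residue field $k$ of characteristic $p$ and absolute ramification index $e\le\infty$. Let $\G$ be the Galois group of its maximal $p$-extension, with ramification subgroups $\G^{(v)}$. For every $v>1$ we prove that $\G^{(v)}/[\G^{(v)},\G]$ is the product of the group of units of level $\ge v$ and of one copy of $k$ for each reduced fraction $m/p^N$, $N\ge1$, such that $p^Nv\le m<p^Nv+\min\{v,pe/(p-1)\}$. This gives a minimal system of normal generators of $\G^{(v)}$, with no restriction on the nilpotent class, the period or the characteristic. In characteristic $p$ we write down a minimal system in the group algebra and shorten Abrashkin's list of generators of the ramification ideals. We also obtain a sharp non-abelian form of the Hasse--Arf theorem.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $K$ is a complete discretely valued field with uniformiser $\pi$ and residue field $k\simeq\F_{p^{N_0}}$. Let $e$ be its absolute ramification index and $e^*=pe/(p-1)$; in characteristic $p$ both are $\infty$. We write $\Gamma=\Gamma_K$ for the absolute Galois group and $\G=\Gal(K(p)/K)$ for its maximal pro-$p$ quotient. The upper numbering is that of \cite{Se}, and $U^{(v)}=1+\pi^{\lceil v\rceil}O_K$. Subgroups and ideals of profinite objects are closed, and characters are continuous.

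\subsection{Motivation}

\subsubsection{Explicit generators}
Let $\operatorname{char}K=p$. The maximal quotient $\G_{<p,M}$ of $\G$ of period $p^M$ and nilpotent class $<p$ corresponds to a Lie algebra $\cL$. Abrashkin \cite{Ab1} proved that its ramification ideal $\cL^{(v)}$ is generated by explicit elements $\cF^0_{\gamma,-N}$, $\gamma\ge v$. The main theorem of \cite{Ab3} (Theorems 3.1 and 4.1 there) constructs $\cL^{(v)}$ from a deformation. The resulting generators are an auxiliary ideal $\cL(p)$ and, roughly, those $\cF^0_{\gamma,-N}$ for which $\gamma-v$ is at most $(p-1)v$ divided by the denominator of $\gamma$. This leaves open which $\gamma$ are really needed. The question makes sense for the whole group $\G$, and in both characteristics.

\subsubsection{Restricted ramification}
Normal generators of $\G^{(v)}$ give the relations of $\G/\G^{(v)}$. Gordeev \cite{Go} showed that such quotients need infinitely many relations. One would like to know at which levels of the filtration they occur, and how many occur at each level.

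\subsubsection{Non-integral breaks}
Upper breaks of non-abelian extensions can have powers of $p$ in their denominators. They have been computed for special classes of groups: the second central step \cite{Zi}, groups of order $p^3$ \cite{El,EK}, and unitriangular groups of size at most $p+2$ \cite{Im}. One may ask what remains of the Hasse--Arf theorem for an arbitrary group.

\subsection{The content of the paper}

Set
\[
T(v)=\left\{\,m/p^N\ \middle|\ N\ge1,\ p\nmid m,\ \ p^Nv\le m<p^Nv+\min\{v,e^*\}\,\right\}.
\]
The main result, Theorem \ref{main}, is an isomorphism of filtered groups
\[
\G^{(v)}/[\G^{(v)},\G]\ \simeq\ U^{(v)}\times\prod_{\gamma\in T(v)}k\qquad(v>1),
\]
where the factor with index $\gamma$ has level $\gamma$. So a minimal system of normal generators of $\G^{(v)}$ consists of the generators visible in class field theory and exactly $N_0$ more for each $\gamma\in T(v)$. For example, if $K=\Q_p$ and $v\ge2$ is an integer, there is one extra generator at each level $v+p^{-N}$, $N\ge1$.

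In characteristic $p$, Theorem \ref{expl} gives a minimal system of generators of the ramification ideal of $\F_p[[\G]]$ by a formula independent of $v$. Theorem \ref{lie} returns to the setting of \cite{Ab3}: it replaces the width $(p-1)v$ by $v$ and dispenses with $\cL(p)$. Minimality is proved for $\G$; we do not determine which generators become redundant in the quotient $\G_{<p,M}$.

Theorem \ref{gap} states that consecutive upper breaks $0\le u<\gamma$ of any finite Galois extension of $K$ satisfy
\[
\gamma-u\le\min\{u,e^*\}/p^N
\]
whenever $p^N>1$ divides the denominator of $\gamma$. This bound is sharp.

The proof has four steps.
\medskip

a) We embed the fixed field of $\Gamma^{(v)}$ into the ring $B_v$ of functions on a disc. A character of $\Gamma^{(v)}$ of order $p$ gives a covering of this disc, and the covering determines the character and its break.
\medskip

b) For a $\Gamma$-invariant character, the covering is fixed by all deformations of the uniformiser which preserve the disc. We classify such coverings, and the set $T(v)$ appears.
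\medskip

c) We show that every covering on this list comes from a $p$-extension of $K$.
\medskip

d) We show that characters of order $>p$ contribute nothing beyond class field theory.
\medskip

Several ingredients are borrowed. Measuring ramification by the splitting of coverings of discs is the method of Abbes and Saito \cite{AS}, and our leading terms are a form of the refined Swan conductor \cite{Sa}. In characteristic $0$ our disc lies on the curve of Fargues and Fontaine \cite{FF}. Auxiliary extensions of large degree with a single break, used in c), are Abrashkin's device. The formula in Section \ref{S4} is modelled on his, and its proof uses the relation between breaks and radii of convergence familiar from $p$-adic differential equations \cite{Ke}.

\section{Ring $B_v$ and its filtration}\label{S1}

In Sections \ref{S1} and \ref{S2} the numbers $v$ and $r$ are positive and rational.

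\subsection{Ring $B_v$}
Let $C$ be a completed algebraic closure of $K$, with valuation $\nu$ such that $\nu(\pi)=1$. In characteristic $0$, let $C^\flat$ be its tilt, with the surjective multiplicative map $c\mapsto c^\sharp$ to $C$ and the valuation $\nu(c)=\nu(c^\sharp)$. Let $R\supset\m$ be its valuation ring and maximal ideal. Put $W=W(R)$ and $\A=W\otimes_{W(k)}O_K$, and write $[c]$ for Teichm\"uller representatives. In characteristic $p$, put $C^\flat=C$, $c^\sharp=c$, $W=R=O_C$, $\A=R\hat\otimes_kO_K$ and $[c]=c\otimes1$. In both cases $O_K$ maps to $\A$ through the second factor.

Choose $t\in R$ with $t^\sharp=\pi$, and compatible powers $t^\alpha$, $\alpha\in\Q$. We use the following standard facts, cf.\ \cite{FF}. The field $C^\flat$ is a completed algebraic closure of $k((t))$. In characteristic $0$ the map $\sharp$ induces $R/t^e\simeq O_C/p$. The ring $\A$ is a domain, and the $O_K$-algebra map $\theta:\A\to O_C$, $[c]\mapsto c^\sharp$, is surjective with kernel $(\pi-[t])$.

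\begin{definition}
Put $x=\pi/[t]-1$ and $\xi=x/[t^v]$. Let $B^+$ be the $[t]$-adic completion of $\A[\xi]\subset\A[1/[t]]$, and let $B=B_v=B^+[1/[t]]$.
\end{definition}

In characteristic $p$ this is the Tate algebra $C\langle\xi\rangle$. In general $\pi-[t],[t^{v+1}]$ is a regular sequence, so the only relation in $\A[\xi]$ is $[t^{v+1}]\xi=\pi-[t]$. Hence
\begin{equation}\label{red}
B^+/[t^{v+1}]=\bigl(O_C/(t^{v+1})^\sharp\bigr)[\xi].
\end{equation}
Therefore each $f\in B\setminus\{0\}$ is uniquely $[t^\alpha]f_0$, where $f_0\in B^+$ has non-zero reduction in $\bar k[\xi]$. We set $\nu(f)=\alpha$ and denote this reduction by $\bar f$. Then $\nu$ is a valuation extending that of $K$, and $B$ is a complete domain. We write $B_{\ge\alpha}$ and $B_{>\alpha}$ for the corresponding filtration. The map $\theta$ extends to $B\to C$ by $\xi\mapsto0$. For $r\ge v$ there is a natural map $B_v\to B_r$, which commutes with $\theta$ and does not decrease $\nu$. In characteristic $0$, $\bar p\in k^\times$ is the residue of $p/\pi^e$.

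\begin{Lem}\label{basic}
{\rm a)} An element $f\in\A$ lies in $B_{\ge v+1}$ iff $\nu(\theta f)\ge v+1$.

{\rm b)} Modulo $B_{>0}$, each $f\in B_{>-e}$ is a finite sum of terms $[c_n]x^n\in B_{\ge\nu(f)}$, and such terms are additive in $c_n$.

{\rm c)} In characteristic $0$ we have $W\cap\Ker\theta\subset B_{\ge v+e}$ and $W(\m)\cap\Ker\theta\subset B_{>v+e}$, where $W(\m)=\Ker(W\to W(\bar k))$.
\end{Lem}

\begin{proof}
Part a) follows from \eqref{red}. For b), the map $c\mapsto[c]$ is additive modulo $p$, and $\pi=[t](1+[t^v]\xi)$. So $B^+/[t^\alpha]=(R/t^\alpha)[\xi]$ for rational $0<\alpha\le e$.

For c), let $\mathcal E$ be the Eisenstein polynomial of $\pi$ over $W(k)$. The ideal $W\cap\Ker\theta$ is generated by $\mathcal E([t])=\mathcal E([t])-\mathcal E([t](1+x))\in B_{\ge v+e}$. If $\mathcal E([t])h\in W(\m)$, then $h\in W(\m)\subset B_{>0}$, because $\mathcal E(0)\ne0$.
\end{proof}

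\subsection{Embedding $K_v\subset B_v$}
Let $K_v$ be the fixed field of $\Gamma^{(v)}$. Suppose $L\subset K_v$ is a finite Galois extension of $K$ with ramification index $n$, and let $w\le nv$ be the value of its Herbrand function $\psi_{L/K}$ at $v$. Then $\Gamma^{(r)}=\Gamma_L^{(w+n(r-v))}$ for $r\ge v$. Choose a uniformiser $\pi_L=s^\sharp$ of $L$, and form $x_L=\pi_L/[s]-1$ and $B_w(L)$ as above.

\begin{Prop}\label{emb}
There is a unique $K$-embedding $\iota:K_v\to B_v$ with $\theta\iota=\mathrm{id}$. For $L$ as above it induces an isomorphism $B_w(L)\simeq B_v$, under which $\nu_L=n\nu$ and $\bar x_L\in\bar k^\times\xi$.
\end{Prop}

\begin{proof}
Two $K$-embeddings of a Galois extension into a domain differ by an automorphism. This gives uniqueness, so it suffices to treat one $L$. Unramified extensions change neither $\A$ nor $B$, and we may assume that $L/K$ is totally ramified.

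Let $P$ be the minimal polynomial of $\pi_L$ and $\beta=(w+1)/n$. The inclusion $L\subset K_v$ means that $\nu(g\pi_L-\pi_L)<\beta$ for all $g\ne1$ in $\Gal(L/K)$. Then $\nu(P'(\pi_L))+\beta=v+1$, cf.\ \cite[IV, \S3]{Se}. So in $P(\pi_L+(t^\beta)^\sharp Y)$ the coefficient of $Y$ has valuation $v+1$, and the higher coefficients have larger valuation. Further, $P([s])=h\cdot(\pi-[t])$ with $h\in\A$, and reduction modulo $\pi$ shows that $h$ is a unit.

Since $\A\cap\Ker\theta\subset B_{\ge v+1}$, the polynomial $[t^{-v-1}]P([s]+[t^\beta]Y)$ lies in $B^+[Y]$ and reduces to $c_1\xi+c_2Y$ with $c_1,c_2\in\bar k^\times$. By Hensel's lemma it has a root $Y\in B^+$ with reduction $-c_1\xi/c_2$. Put $\iota(\pi_L)=[s]+[t^\beta]Y$. Then $\theta\iota(\pi_L)$ is a root of $P$ congruent to $\pi_L$ modulo $(t^\beta)^\sharp$, so it equals $\pi_L$.

We obtain a map $B_w^+(L)\to B^+$ which is bijective on reductions. So it multiplies valuations by $1/n$ and is injective. It is surjective modulo $[t^\alpha]$ for small $\alpha>0$, hence surjective by completeness.
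\end{proof}

We regard $K_v$ as a subring of $B$. The proposition applies also to towers of Galois extensions.

\subsection{Classes $\cl f$}
In characteristic $p$, put $H(A)=A/\{a^p-a\}$ for a $K$-algebra $A$, and let $\cl f$ be the class of $f$.

In characteristic $0$, fix $\lambda\in K_v$ with $\lambda^{p-1}=-p$; recall that $K(\lambda)=K(\mu_p)$. For a $K(\lambda)$-algebra $A$ put $H(A)=A^\times/A^{\times p}\otimes\Hom(\mu_p,\F_p)$, written additively, and fix a generator of the second factor. Let $\AH$ be the Artin--Hasse exponential. If $A$ is $B$ or a finite extension of $K(\lambda)$, and $\nu(f)\ge-e$, let $\cl f$ be the class of $\AH(\lambda^pf)$. We have $\AH(\zeta X)=\AH(X)^\zeta$ for $\zeta\in\mu_{p-1}$, so $\tau\cl f=\cl{\tau f}$ for continuous $K$-endomorphisms $\tau$ which do not decrease $\nu$.

In both cases $H(K_v)=\Hom(\Gamma^{(v)},\F_p)$ as $\Gamma$-modules, and we have a map $\iota:H(K_v)\to H(B)$. Put $\Phi(X,Y)=((X+Y)^p-X^p-Y^p)/p$.

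\begin{Lem}\label{as}
Let $f,g\in B_{\ge-e}$.

{\rm a)} If $\nu(f)>0$, then $\cl f=0$.

{\rm b)} $\cl f+\cl g=\cl{f+g}+\cl{\Phi(pf,pg)}$. The last term vanishes unless $\nu(f)=\nu(g)=-e$.

{\rm c)} If $f=g^p$, then $\cl f=\cl g+\cl{p^{p-1}f}$. The last term vanishes unless $p=2$ and $\nu(f)=-e$.

{\rm d)} If $f\in[c]W$ with $\nu(c)\ge-e$, then $\cl f=0$.

{\rm e)} If $\nu(f)\le0$ and $p\nmid\deg\bar f$, then $\cl f\ne0$.
\end{Lem}

\begin{proof}
In characteristic $p$ all this is clear. In characteristic $0$, a) is Hensel's lemma. For b), use that $\AH(X)\AH(Y)/\AH(X+Y)\equiv1-\Phi(X,Y)$ modulo terms of degree $>p$. At $X=\lambda^pf$, $Y=\lambda^pg$ those terms have valuation $>e^*$.

For c), the identity $\AH(X)^p=\exp(pX)\AH(X^p)$ at $X=\lambda g$ shows that $\cl f$ is the class of $\exp(Y)$, where $Y=\lambda^pg$. Now $\exp(Y)=\AH(Y)\exp(-Y^p/p-\cdots)$. Here $Y^p/p=\pm\lambda^pp^{p-1}f$, and the omitted terms have valuation $>e^*$.

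For d), first let $f=[c]$ with $\nu(c)>-e$. Write $c=y^p-y$ in $C^\flat$ and use b), c) to get $\cl f=0$. In particular, elements of $B^+$ with constant reduction have class $0$. The case $f=[c]$, $\nu(c)=-e$, now follows from c). A general $f$ is $[c']$ plus an element of $B^+$ with constant reduction.

For e), suppose $\AH(\lambda^pf)=(1+\lambda h)^p$. Then $\nu(\lambda h)>0$, and expanding gives $f(1+\epsilon_1)=h^p-h(1+\epsilon_2)$ with $\epsilon_i\in B_{>0}$. So $\bar f$ is $\bar h^p$ or $\bar h^p-\bar h$, and $p\mid\deg\bar f$.
\end{proof}

By Lemmas \ref{basic} and \ref{as}, each class $\cl f$ with $f\in B_{>-e}$ has a \emph{normal form}
\begin{equation}\label{nf}
\cl f=\Bigl\langle\sum_{p\nmid n}[c_n]x^n\Bigr\rangle,\qquad\nu(c_n)+nv\ge\nu(f).
\end{equation}
The sum is finite. Each $c_n\in C^\flat$ is unique modulo elements of valuation $>-nv$, and depends additively on the class. For $f\in B^+$ the class depends only on the reduction $\Delta\in\bar k[\xi]$ of $f$, and we denote it also by $\cl\Delta$.

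\subsection{Leading terms}

\begin{definition}
Let $v\le\gamma\le v+e$ and $c\in\bar k^\times$. A class in $H(B)$ has \emph{leading term} $(\gamma,c)$ if it equals $\cl f$ with $\nu(f)=v-\gamma$ and $\bar f=c\xi$. The \emph{break} of a non-zero character $\chi$ of $\Gamma^{(v)}$ is the largest $\gamma$ with $\chi(\Gamma^{(\gamma)})\ne0$.
\end{definition}

By Lemma \ref{as}b),e), such a class is non-zero and its leading term is unique. Applying \eqref{nf} to $f-[ct^{-\gamma}]x$, we see that its image in $H(B_r)$ has the same leading term for $v\le r\le\gamma$, and is $0$ for $r>\gamma$.

\begin{Prop}\label{lead}
If $\chi\in H(K_v)$ has break $\gamma\le v+e$, then $\iota(\chi)$ has a leading term of the form $(\gamma,c)$.
\end{Prop}

\begin{proof}
The character comes from $H(L)$ for some $L$ as in Proposition \ref{emb}, with $\lambda\in L$ in characteristic $0$. Over $L$ its break is $j=w+n(\gamma-v)\le n\gamma$. We use the classical description of cyclic extensions of degree $p$ \cite[III, \S2]{FV}. We enlarge $L$ by an unramified extension and choose $\pi_L$ suitably.

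Suppose $\gamma<e$. Then $p\nmid j$ and $\chi=\cl{\pi_L^{-j}}$. By Lemma \ref{as}, $\iota(\chi)=\cl f$ with $f=[s^{-j}]((1+x_L)^{-j}-1)$. Here $\nu(f)=(w-j)/n=v-\gamma$ and $\bar f\in\bar k^\times\xi$.

Suppose $\gamma\ge e$, and put $i=ne^*-j$. Either $i=0$ and $\chi$ is the class of $\pi_L^m$ with $p\nmid m$, or $i>0$, $p\nmid i$ and $\chi$ is the class of $1+\pi_L^i$. In $B$ these elements are $[s^m](1+g)$ and $(1+[s^i])(1+g)$, where $\nu(g)=e^*+v-\gamma$ and $\bar g\in\bar k^\times\xi$. Teichm\"uller representatives are $p$-th powers. If $u^\sharp=1+\pi_L^i$, then Lemma \ref{basic}c) gives $1+[s^i]=[u](1+g')$ with $\nu(g')>v+e\ge\nu(g)$. The claim follows, since $\bar\lambda$ is a constant.
\end{proof}

For any $\chi\ne0$ in $H(K_v)$, with break $\gamma$, we define its leading term $(\gamma,c)$ by restricting to $\Gamma^{(\gamma)}$ and passing to $H(B_\gamma)$. This also shows that \emph{$\iota:H(K_v)\to H(B_v)$ is injective}. Applying injectivity for all $r\ge v$, we see that whenever $\iota(\chi)$ has a leading term, it is that of $\chi$.

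\section{Deformations $\D_v$ and invariant classes}\label{S2}

\subsection{The set $\D_v$}

\begin{definition}
$\D_v$ is the set of isometric $k$-automorphisms $\tau$ of $C^\flat$ whose $O_K$-linear action on $\A$ extends to an endomorphism of $B_v^+$. A class in $H(B_v)$ is \emph{invariant} if it is fixed by $\D_v$. We put $X_v=\Hom(\Gamma^{(v)},\F_p)^\Gamma$.
\end{definition}

Write $t/\tau t=u=1+y$. By Lemma \ref{basic}a), $\tau\in\D_v$ iff $\nu(u^\sharp-1)\ge v$. So $\D_r\subset\D_v$ for $r\ge v$, and $\D_v$ contains both $\Gamma$ and the absolute Galois group $\Gamma^\flat$ of $k((t))$. By Proposition \ref{emb}, it contains the analogous set for $(L,w)$.

Since $B$ is a domain, each $\tau\in\D_v$ acts on $K_v$ by an element of $\Gal(K_v/K)$. The group $\Gamma$ commutes with $\theta$, so it acts on $K_v$ in the usual way. Hence \emph{$\chi\in X_v$ iff $\iota(\chi)$ is invariant}.

Put $z=[u]-1$ and $\mu=\min\{v,e^*\}$. Then $\tau x=x+z+xz$. Choose $z_0\in R$ with $z_0^\sharp=u^\sharp-1$. In characteristic $p$ we have $z=[z_0]$, and otherwise Lemma \ref{basic}c) gives
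\begin{equation}\label{z}
z\equiv[z_0]\bmod B_{>v+e}.
\end{equation}

\begin{Lem}\label{par}
For $\tau\in\D_v$ we have $\nu(y)\ge\mu$. Let $a,b\in\bar k$ be the residues of $y/t^\mu$ and $z_0/t^v$. Then:

{\rm a)} if $v<e^*$, then $a=b$;

{\rm b)} every $b\in\bar k$ occurs for some $\tau\in\D_v$;

{\rm c)} if $v\ge e^*$, then $a\ne0$ and $b=0$ for some $\tau\in\D_v$.
\end{Lem}

\begin{proof}
For $c\in\bar k$ and rational $\alpha>0$, the substitution $t\mapsto t'=t/(1+ct^\alpha)$ extends to an isometric automorphism of $C^\flat$. Indeed, $\bar k((t))$ and $\bar k((t'))$ have a common finite extension. This settles the case of characteristic $p$.

In characteristic $0$, put $\phi(\alpha)=\min_{n\ge0}(ne+\alpha/p^n)$. This is an increasing bijection of $\Q_{>0}$ with $\phi(e^*)=e^*$. For $\alpha<e^*$ the minimum is attained only at $n=0$. Expanding $u^\sharp=\lim_m(1+(y^{1/p^m})^\sharp)^{p^m}$, we get
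\[
u^\sharp-1\equiv\sum_{n\ge0}p^n(y^{1/p^n})^\sharp
\]
modulo elements of valuation $>\phi(\nu(y))$. This gives $\nu(y)\ge\mu$ and a). For b), take $y=ct^\alpha$ with $\phi(\alpha)=v$. Then $b=\sum\bar p^{\,n}c^{1/p^n}$, summed over the $n$ at which the minimum is attained, and this takes all values. For c), take $\tau\in\Gamma$ moving $(t^{1/p})^\sharp$. Then $u=(1,\zeta_p,\zeta_{p^2},\dots)$, so $z_0=0$ and $\nu(y)=e^*$.
\end{proof}

\subsection{Monomials}
For $\alpha\in\Z[1/p]$, let $p^{N(\alpha)}$ be its denominator. Define increasing bijections of $\mathbb R_{>0}$ by
\[
\omega_0(v)=\min\{pv,v+e\},\qquad\omega_N(v)=v+\min\{v,e^*\}/p^N\quad(N\ge1).
\]
Then $\omega_N\le\omega_0$, and $T(v)$ consists of the $\gamma\in\Z[1/p]\setminus\Z$ with $v\le\gamma<\omega_{N(\gamma)}(v)$. For an integer $\alpha>0$, let $\ell_\alpha\in\Z_{(p)}[X]$ be the part of degree $<p$ of the series $h_\alpha=(1-(1+X)^{-\alpha})/\alpha=X+\cdots$.

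\begin{definition}
Let $c\in k$, $0<\alpha\in\Z[1/p]$, and let $n\ge1$ be prime to $p$. The \emph{monomial} $M_{\alpha,n}(c)$ is $[ct^{-\alpha}]\ell_\alpha(x)$ if $n=1$ and $\alpha\in\Z$, and $[ct^{-\alpha}]x^n$ otherwise. Its \emph{threshold} $\rho$ is $\alpha/n$ if $n>1$, and is given by $\omega_{N(\alpha)}(\rho)=\alpha$ if $n=1$.
\end{definition}

Let $H'\subset H(B)$ consist of the classes $\cl f$, $f\in B_{>-e}$, and of all classes having a leading term.

\begin{Lem}\label{expand}
Each invariant $h\in H'$ has a unique finite expansion
\[
h=\sum_{p\nmid n,\ \alpha\ge nv}\cl{M_{\alpha,n}(c_{\alpha,n})},\qquad c_{\alpha,n}\in k,
\]
in which all monomials, except possibly $M_{v+e,1}$, lie in $B_{>-e}$. If $h$ has leading term $(\gamma,c)$, then $\gamma\in\Z[1/p]$ and $c=c_{\gamma,1}\in k$.
\end{Lem}

\begin{proof}
We use the theorem of Ax \cite{Ax}: if $c\in C^\flat$ and $\nu(\tau c-c)>\beta$ for all $\tau\in\Gamma^\flat$, then $\nu(c-c')>\beta$ for some $c'$ in the perfect closure of $k((t))$.

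The group $\Gamma^\flat$ fixes $x$. If $h$ has leading term $(\gamma,c)$, its uniqueness allows us to apply the theorem to $ct^{-\gamma}$ with $\beta=-\gamma$. So $\gamma\in\Z[1/p]$ and $c\in k$. If $\gamma=v+e$, subtract $\cl{M_{\gamma,1}(c)}$. What remains has a normal form \eqref{nf}, and we apply the theorem to each $c_n$ with $\beta=-nv$. Finally, replacing $x$ by $\ell_\alpha(x)$ is a unitriangular change of basis.
\end{proof}

\begin{Lem}\label{act}
Let $M=M_{\alpha,n}(c)$ have threshold $\rho\le v$, and let $\tau\in\D_v$. If $\rho<v$, then $\tau\cl M=\cl M$. If $\rho=v$, then $\tau\cl M-\cl M=\cl{\Delta_M}$, where
\[
\Delta_M=\begin{cases}
c((\xi+b)^n-\xi^n),&n>1,\\
-(\varepsilon_1c+\varepsilon_2(\bar pc)^p)\,\Phi(\xi,b),&n=1,\ \alpha\in\Z,\\
mca^{1/p^N}\xi-\varepsilon_2(\bar pc)^p\,\Phi(\xi,b),&n=1,\ \alpha=m/p^N,\ N=N(\alpha)\ge1.
\end{cases}
\]
Here $\varepsilon_1=1$ if $p\mid\alpha$ and $\alpha=pv$, and $\varepsilon_2=1$ if $\alpha=v+e$. Otherwise the corresponding terms are absent.
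\end{Lem}

\begin{proof}
We have $\tau[t^{-\alpha}]=[t^{-\alpha}u^\alpha]$. If $n>1$, then $M\in B^+$ and the claim is immediate. Let $n=1$, so that $\alpha\le\omega_0(v)$. We write $\tau M=M+M'+g$ with $g\in B^+$, as follows.

If $\alpha=m/p^N\notin\Z$, put $M'=[ct^{-\alpha}u^\alpha]z$ and
\[
g=[ct^{-\alpha}]([u^\alpha]-1)x+[ct^{-\alpha}u^\alpha]xz.
\]
The second summand lies in $B_{>0}$, because $\alpha<2v$. Since $[1+y^{1/p^N}]\equiv1+[y^{1/p^N}]$ modulo $pW(\m)$ and $\mu/p^N\le e$, we have $[u^\alpha]\equiv1+m[y^{1/p^N}]$ modulo $B_{>\mu/p^N}$. So $g$ reduces to $0$ if $\rho<v$, and to $mca^{1/p^N}\xi$ if $\rho=v$.

If $\alpha\in\Z$, we use the identity
\[
(1+Z)^\alpha h_\alpha(X+Z+XZ)=h_\alpha(X)+(1+Z)^\alpha h_\alpha(Z).
\]
The coefficient of $X^p$ in $h_\alpha$ is $\kappa/p$ with $\kappa=(-1)^{p-1}\binom{\alpha+p-1}{p-1}$. Modulo $p$, $\kappa$ is $1$ if $p\mid\alpha$ and $0$ otherwise. Hence, in $\Z_{(p)}[X,Z]$ modulo terms of degree $>p$,
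\[
(1+Z)^\alpha\ell_\alpha(X+Z+XZ)\equiv\ell_\alpha(X)+(1+Z)^\alpha\ell_\alpha(Z)-\kappa\Phi(X,Z).
\]
Put $M'=[ct^{-\alpha}u^\alpha]\ell_\alpha(z)$. As $\alpha\le pv$, the remainder $g$ lies in $B^+$ and reduces to $-\varepsilon_1c\,\Phi(\xi,b)$.

In both cases \eqref{z} gives $M'\in[ct^{-\alpha}z_0]W+B_{>0}$. So $\cl{M'}=0$ by Lemma \ref{as}d), and Lemma \ref{as}b) gives $\cl{\tau M}=\cl M+\cl g-\cl{\Phi(pM,pM')}$. The element $\Phi(pM,pM')$ reduces to $\varepsilon_2(\bar pc)^p\Phi(\xi,b)$.
\end{proof}

In particular, \emph{the classes $\cl{[ct^{-\gamma}]x}$ with $\gamma\in T(v)$ and $c\in k$ are invariant}.

\subsection{Admissible pairs}
Call a character of $\Gamma^{(v)}$ \emph{abelian} if it extends to a character $\Gamma\to\Q_p/\Z_p$. By class field theory these are the characters of $U^{(v)}$, and their breaks are integers.

\begin{definition}
A pair $(\gamma,c)$ with $v\le\gamma\in\Z[1/p]$ and $c\in k^\times$ is \emph{admissible} if one of the following holds:

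(i) $\gamma<\omega_{N(\gamma)}(v)$;

(ii) $\gamma$ is an integer prime to $p$, and $\gamma<e^*$;

(iii) $\gamma=e^*$ and $c+(\bar pc)^p=0$.
\end{definition}

\begin{Lem}\label{ab}
An admissible pair with $\gamma\in\Z$ is the leading term of an abelian character in $X_v$.
\end{Lem}

\begin{proof}
The $|k|$ characters of $U^{(\gamma)}/U^{(\gamma+1)}$ have distinct images in $H(B_\gamma)$. By Proposition \ref{lead} and Lemma \ref{expand}, these images are $\cl{[ct^{-\gamma}]x}$ with $c\in k$. So every $c$ occurs. In cases (i) and (ii) we have $(U^{(v)})^p\cap U^{(\gamma)}\subset U^{(\gamma+1)}$, so these characters extend to characters $U^{(v)}\to\F_p$.

In case (iii), $p-1$ divides $e$ and $-\bar p$ is a $(p-1)$-th power in $k$. So $\lambda\in K$. The Kummer characters of $\pi^m=[t^m](1+x)^m$, $0<m<p$, have leading terms $(e^*,m\bar\lambda^{-p})$. These give all the non-zero solutions of $c+(\bar pc)^p=0$.
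\end{proof}

\subsection{Description of invariant classes}

\begin{Prop}\label{class}
Let $h\in H(B_v)$ be an invariant class with a leading term. Then this leading term is admissible, and $h$ is a finite sum
\[
h=\iota(\eta)+\sum_{\gamma\in T(v)}\cl{[c_\gamma t^{-\gamma}]x}
\]
with $c_\gamma\in k$ and an abelian $\eta\in X_v$.
\end{Prop}

\begin{proof}
Expand $h$ as in Lemma \ref{expand}. Subtracting an invariant class with leading term $(\alpha,c_{\alpha,1})$ keeps us in $H'$, removes $c_{\alpha,1}$, and does not change $c_{\alpha',1}$ for $\alpha'>\alpha$. Using Lemma \ref{ab}, remove in this way all admissible pairs $(\alpha,c_{\alpha,1})$ with $\alpha\in\Z$, in decreasing order of $\alpha$. Then subtract the terms $\cl{M_{\alpha,1}(c_{\alpha,1})}$ with $\alpha\in T(v)$. The subtracted classes have admissible leading terms with distinct $\alpha$. So it suffices to show that the remaining invariant class $h'$ is zero.

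Suppose it is not. No pair $(\alpha,c_{\alpha,1})$ of $h'$ is admissible, so all non-zero monomials of $h'$ have threshold $\ge v$. Let $r$ be the largest threshold, and call the monomials with threshold $r$ \emph{critical}. There is at most one of them for each $n>1$, and at most one with $n=1$ for each value of $N(\alpha)$.

The image of $h'$ in $H(B_r)$ is invariant. By Lemma \ref{act} for $r$, we have $\cl{\sum\Delta_M}=0$ for all $\tau\in\D_r$, where $M$ runs over the critical monomials. Put $\Lambda(\sum d_j\xi^j)=\sum_{i\ge0}d_{p^i}^{1/p^i}$. This is the coefficient of $\xi$ in the normal form, so
\begin{equation}\label{PQ}
0=\Lambda\Bigl(\sum\Delta_M\Bigr)=P(b)+Q(a).
\end{equation}
Here $Q$ collects the terms $mca^{1/p^N}$, whose exponents are distinct and less than $1$. The expression $P$ is a linear combination of positive powers of $b$.

A critical monomial with $n>1$ contributes $ncb^{n-1}$ and lower powers to $P$. A critical monomial with $n=1$ contributes only if $\alpha=\omega_0(r)$, and then it gives a multiple of $b^{p-1}$. If $\alpha\in\Z$, this multiple is non-zero:

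-- for $r<e/(p-1)$ we have $\alpha=pr<e^*$; so $p\mid\alpha$ because (ii) fails, and the coefficient is $-c$;

-- for $r>e/(p-1)$ the coefficient is $-(\bar pc)^p$;

-- for $r=e/(p-1)$ we have $\alpha=e^*$, and $-c-(\bar pc)^p\ne0$ because (iii) fails.

The exponents $n-1$, $p\nmid n$, and $p-1$ are all distinct. Hence either $P$ has degree $\ge1$, or $P=0$ and $Q\ne0$. In both cases $P(b)+Q(b)$ does not vanish identically on $\bar k$. If $r<e^*$ or $Q=0$, this contradicts \eqref{PQ} by Lemma \ref{par}a),b).

It remains to treat the case $r\ge e^*$, $Q\ne0$. Each term of $Q$ comes from an equality $m/p^N=r+e^*/p^N$. Since $e^*\in p\Z_{(p)}$, it forces $r$ to have $p$-adic valuation $-N$. So $Q$ has only one term, and \eqref{PQ} contradicts Lemma \ref{par}c).
\end{proof}

\section{Relation to Galois theory}\label{S3}

\subsection{Statement of the main result}

\begin{Thm}\label{main}
For every real $v>1$ there are isomorphisms
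\[
\Gamma^{(v)}/[\Gamma^{(v)},\Gamma]\ \simeq\ \G^{(v)}/[\G^{(v)},\G]\ \simeq\ U^{(v)}\times\prod_{\gamma\in T(v)}k.
\]
The first is the natural map, and the projection to $U^{(v)}$ is that of class field theory. For every real $r\ge v$, the image of $\G^{(r)}$ is $U^{(r)}\times\prod_{\gamma\in T(v),\,\gamma\ge r}k$.
\end{Thm}

\begin{remark}
a) Since $\G$ is a pro-$p$ group, a subset of $\G^{(v)}$ generates it normally iff it generates $\G^{(v)}/[\G^{(v)},\G]$. So lifts of minimal generators of the factors form a minimal system of normal generators.

b) For $0<v\le1$, $\G^{(v)}$ is the inertia subgroup and $\G/\G^{(v)}$ is procyclic. In this case $\G^{(v)}/[\G^{(v)},\G]=U^{(1)}$.
\end{remark}

The proof occupies Sections \ref{S3.2}--\ref{S3.4}.

\subsection{Existence of characters}\label{S3.2}

\begin{Prop}\label{exist}
Let $v>1$ be rational, $\gamma\in T(v)$ and $c\in k$. There is a unique $\chi_{\gamma,c}\in X_v$ with $\iota(\chi_{\gamma,c})=\cl{[ct^{-\gamma}]x}$, and it factors through $\G^{(v)}$.
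\end{Prop}

\begin{proof}
Let $K'=K_v\cap K(p)$, so that $\Gal(K(p)/K')=\G^{(v)}$. Put $K''=K'(\lambda)$ in characteristic $0$, and $K''=K'$ otherwise. Let $\mathcal R$ be the image of $H(K'')$ in $H(B)$.

It suffices to prove that our class lies in $\mathcal R$. Indeed, it is then $\iota(\chi)$ for a character $\chi$ which extends to $\Gamma_{K''}$, and $\chi\in X_v$ because the class is invariant. As $[K'':K']$ is prime to $p$, corestriction shows that $\chi$ extends to a character $\Gamma_{K'}\to\F_p$. Such a character factors through $\G^{(v)}$.

The group $\mathcal R$ does not change when $(K,v)$ is replaced by $(L,w)$, where $L\subset K'$ is a finite Galois extension. Also, $\mathcal R$ contains $\iota(\eta)$ for every abelian $\eta\in X_v$.
\medskip

\emph{Step 1. We may assume $v\ge8$ and $e\ge2v$.}
By class field theory, each positive integer $a<e^*$ prime to $p$ is the break of a cyclic extension of degree $p$. If $a<v$, this extension replaces $(v,e)$ by $(pv-(p-1)a,\,pe)$. Using $a=1$ repeatedly, we reach $v,e\ge8$. If $e<\infty$, we then use $a$ with $\frac12\min\{v,e\}\le a<\min\{v,e\}$. Each such step increases $v$ and lowers $v/e$ by at least $\frac14\min\{v/e,1\}$, so we reach $e\ge2v$.

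Over the new field our class is still invariant and has a leading term. By Proposition \ref{class}, it suffices to treat the classes $\cl{[ct^{-\gamma}]x}$, $\gamma\in T(v)$, of the new field.
\medskip

\emph{Step 2.} Fix $N\ge1$ and put $q=p^{p^N}$, so that $p^{N+1}\mid q$. After an unramified $p$-extension we have $\F_q\subset k$. We prove the following for all such $K$ with $v\ge8$ and $e\ge2v$, and all choices of $\pi$ and $t$:
\medskip

$(*)$ \emph{if $f\in k((t^{1/p^N}))$, $\nu(f)\ge-\gamma$ and $\delta:=v-p^N(\gamma-v)>0$, then $\cl{[f]x}\in\mathcal R$.}
\medskip

If $\delta/v>1$, then $\gamma<v$ and the class is $0$. So it suffices to reduce $(*)$ to a case where $\delta/v$ is at least $8/7$ times larger. Note that $\gamma<v+v/p^N\le3v/2$.

Choose $a$ prime to $p$ with $v/4\le a\le v/2$, and let $L=K(Z)$, where $Z^q-Z=\pi^{-a}$. This extension is totally ramified of degree $q$. As $a<e$, the polynomial $(Z+Y)^q-(Z+Y)-\pi^{-a}$ reduces to $Y^q-Y$. So $L/K$ is Galois with the single break $a$, and $L\subset K'$.

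Put $d=(q-1)a$ and $\beta=d/q$. Then $v/8\le\beta<v/2$, $w=q(v-\beta)$ and $\nu(x_L)=v-\beta$. Since $Z^{-q}=\pi^a(1-Z^{1-q})$ and $a$ is prime to $q$, there is a uniformiser $\pi_L=s^\sharp$ such that $\pi_L^a=Z^{-1}$ and
\[
\pi=\pi_L^qG(\pi_L),\qquad G(X)=(1-X^d)^{-1/a}.
\]
Hence $t/s^q\equiv G(s)\bmod t^e$, and
\[
1+x\equiv(1+x_L^q)\,G([s](1+x_L))/G([s])\bmod pB^+;
\]
in characteristic $p$ these are equalities. Put $D=sG'(s)/G(s)=-s^d/(1-s^d)\in R$. The elements $p$, $x_L^q$ and $[s^d]x_L^2$ have valuation $>3v/2$. Therefore $x\equiv[D]x_L$ modulo $B_{>3v/2}$, and $\cl{[f]x}=\cl{[fD]x_L}$.

We may assume that $f=\sum c_mt^{-m/p^N}$ with $v\le m/p^N\le\gamma$. Replacing $t^{-m/p^N}$ by $s^{-qm/p^N}G(s^{1/p^N})^{-m}$ makes an error of valuation $\ge-\gamma+e/p^N>-v$, which does not affect the class. So
\[
\cl{[f]x}=-\sum_m\cl{[c_ms^{-j_m}]x_L}+\cl{[f_1]x_L},\qquad j_m=qm/p^N-d,
\]
where $f_1\in k((s^{1/p^N}))$ and $\nu(f_1)\ge-\gamma+\beta+\beta/p^N$.

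Each $j=j_m$ is prime to $p$. We have $\nu(\pi_L^{-j})>-e$ and $\nu([s^{-j}]x_L^2)\ge2v-\beta-\gamma>0$. By Lemma \ref{as},
\[
-j\cl{[c_ms^{-j}]x_L}=\cl{[c_m]\pi_L^{-j}}\in\mathcal R.
\]
The remaining class $\cl{[f_1]x_L}$ is of the form $(*)$ for $(L,w)$, with $\gamma_1=q(\gamma-\beta-\beta/p^N)$. We find $\delta_1=w-p^N(\gamma_1-w)=q\delta$, and so $\delta_1/w=\delta/(v-\beta)\ge\frac87\,\delta/v$. The inequalities $w\ge8$ and $qe\ge2w$ still hold. This proves $(*)$.
\end{proof}

\subsection{Characters of order $p$}
The character $\chi_{\gamma,c}$ is additive in $c$, and has break $\gamma$ if $c\ne0$. By injectivity of $\iota$, it is compatible with restriction from $\Gamma^{(v)}$ to $\Gamma^{(r)}$. For irrational $v>1$ we define it by restriction from a rational $v'<v$ so close to $v$ that $\gamma\in T(v')$. Let $X'_v\simeq\bigoplus_{\gamma\in T(v)}k$ be the span of these characters.

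\begin{Prop}\label{modp}
For real $v>1$, each $\chi\in X_v$ is the sum of an abelian character and an element of $X'_v$.
\end{Prop}

\begin{proof}
The character $\chi$ comes from $G^{(v)}$ for a finite quotient $G$ of $\Gamma$, and $G^{(v')}=G^{(v)}$ for $v'<v$ close to $v$. So $\chi$ extends to an element of $X_{v'}$, and we may assume that $v$ is rational.

Suppose the break $\gamma$ of $\chi$ exceeds $v+e$. By Propositions \ref{lead} and \ref{class} for $r=\gamma-e$, its leading term is admissible for $r$. Condition (i) fails for $r$, so (ii) or (iii) holds, and $\gamma$ is an integer. By Lemma \ref{ab} we can lower the break by subtracting an abelian element of $X_v$. After finitely many steps, $\chi=0$ or $\gamma\le v+e$. Now apply Propositions \ref{lead}, \ref{class} and \ref{exist}.
\end{proof}

Non-zero abelian characters have integral breaks, and non-zero elements of $X'_v$ do not. So the break of $\eta+\sum\chi_{\gamma,c_\gamma}$, with $\eta$ abelian, is the largest break of a non-zero summand.

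\subsection{The proof of Theorem \ref{main}}\label{S3.4}
Let $Y_v=\Hom(\Gamma^{(v)},\Q_p/\Z_p)^\Gamma$, where $v>1$.

\begin{Lem}\label{int}
Let $v$ be an integer different from $e/(p-1)$. Suppose $\psi\in Y_v$ and $p\psi$ has break $v$. Then $\psi=\eta+\chi$ with $\eta$ abelian and $\chi\in X'_v$, and the break of $\psi$ is at least $\omega_0(v)$.
\end{Lem}

\begin{proof}
The graded pieces of the wild ramification filtration are killed by $p$, so $p\psi\in X_v$. By Proposition \ref{modp} it is a character of $U^{(v)}/U^{(v+1)}$. Elements of order $p$ in $U^{(v)}$ lie in $U^{(v+1)}$, so $p\psi=p\eta_0$ for an abelian $\eta_0$. Applying Proposition \ref{modp} to $\psi-\eta_0$ gives the decomposition. Since $p\eta\ne0$, the character $\eta$ is non-trivial on $(U^{(v)})^p\subset U^{(\omega_0(v))}$.
\end{proof}

\begin{Lem}\label{div}
If $\psi\in Y_v$ and $p\psi$ has break $v$, then $p\psi=p\eta$ for an abelian $\eta$. In particular, $v\in\Z$.
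\end{Lem}

\begin{proof}
Let $\gamma$ be the break of $\psi$. Suppose $\gamma$ is an integer $>v$. By Proposition \ref{modp} for $\lfloor v\rfloor+1$, we can lower $\gamma$ by subtracting an abelian $\eta$ such that $p\eta$ vanishes on $\Gamma^{(r)}$ for all $r>v$. So it suffices to obtain a contradiction when $\gamma=v$ or $\gamma\notin\Z$, and $p\psi$ still has break $v$.

If $\gamma>v$, then $\gamma\in T(r)$ for all $r\in(v,\gamma]$. So in all cases
\begin{equation}\label{small}
\gamma-v\le\min\{v,e^*\}/p^{\max\{1,N(\gamma)\}}.
\end{equation}
Also $v\in\Z[1/p]$, by Proposition \ref{modp} applied to $p\psi$. After a tame extension we may assume $v>2$.

Take a tower $L/K$ of $n>N(v)$ cyclic extensions of degree $p$ with break $1$. Then $w=1+p^n(v-1)$ is an integer prime to $p$, so $w\ne p^ne/(p-1)$. Lemma \ref{int} over $L$ gives $\gamma-v\ge\min\{(p-1)(v-1),e\}$. This contradicts \eqref{small} unless
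\[
p=2,\qquad 2e\le v<\infty,\qquad\gamma=v+e,\qquad N(\gamma)=1.
\]

In this last case take $L=K(\pi_L)$ with $\pi_L^2=\pi$. It has break $2e<v$ and absolute ramification index $e_L=2e$, and $w=2v-2e$ is an odd integer $>e_L$. Write $\psi=\eta+\chi$ over $L$ as in Lemma \ref{int}, and choose $g\in\Gamma$ with $g\pi_L=-\pi_L$. For some $c\in O_K$, the character $2\eta$ is non-zero on the unit $\exp(c\pi_L^w)$, and $g$ inverts this unit. So $g\chi-\chi=\eta-g\eta$ is a non-zero character which is abelian over $L$.

On the other hand, let $\chi=\sum\chi_{\alpha,c_\alpha}$ over $L$, and put $u=s/gs$. Then $u^\sharp=-1$, $\nu_L(u-1)=e_L$ and $1+gx_L=-[u](1+x_L)$. By Lemma \ref{basic}c), $\nu_L(gx_L-x_L)\ge w+e_L$, and this exceeds every $\alpha$ in the sum. Hence
\[
\iota(g\chi-\chi)=\Bigl\langle\Bigl[\sum c_\alpha s^{-\alpha}(u^\alpha-1)\Bigr]x_L\Bigr\rangle.
\]
A non-zero summand with $\alpha=m/2^N$, $m$ odd, has $\nu_L$-valuation $-(m-2e)/2^N$. These numbers are distinct and are not integers. So $g\chi-\chi$ is zero or has a non-integral break over $L$, a contradiction.
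\end{proof}

Now let $\psi\in Y_v$. If $p\psi\ne0$ has break $\gamma$, apply Lemma \ref{div} to the restriction of $\psi$ to $\Gamma^{(\gamma)}$. It shows that $\gamma\in\Z$, and that subtracting an abelian character from $\psi$ lowers the break of $p\psi$. After finitely many steps $p\psi=0$. With Proposition \ref{modp} we obtain
\[
Y_v=\Hom(U^{(v)},\Q_p/\Z_p)\oplus\bigoplus_{\gamma\in T(v)}\{\chi_{\gamma,c}\mid c\in k\}.
\]
All summands factor through $\G^{(v)}$, and a character vanishes on $\Gamma^{(r)}$ iff all its components do. Since $\Gamma^{(v)}$ is a pro-$p$ group, Theorem \ref{main} follows by Pontryagin duality. \qed

\subsection{Distance between consecutive breaks}

\begin{Thm}\label{gap}
{\rm a)} Let $\gamma$ be an upper break of a finite Galois extension $L/K$, with $p$-adic valuation $-N<0$. If $0\le u<\gamma$ and $L/K$ has no breaks in $(u,\gamma)$, then $\gamma-u\le\min\{u,e^*\}/p^N$.

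{\rm b)} Conversely, let $v>1$ and $\gamma\in T(v)$. Then some finite Galois $p$-extension of $K$ has largest break $\gamma$, and all its other breaks are less than $v$.
\end{Thm}

\begin{proof}
a) Let $u<v<\gamma$. Choose a finite tame extension $K_1/K$ with ramification index $n>1/v$, containing the maximal tame subextension of $L$. Then $G=\Gal(LK_1/K_1)$ is a $p$-group, and its breaks are the positive breaks of $L/K$ multiplied by $n$. So $G^{(nv)}$ has a $G$-invariant character with break $n\gamma\notin\Z$. Theorem \ref{main} for $K_1$ gives $\gamma<v+\min\{v,e^*\}/p^N$. Let $v$ tend to $u$.

b) The kernel of $\chi_{\gamma,1}$ in $\G^{(v)}$ is normal in $\G$. Take a finite quotient of $\G/\Ker\chi_{\gamma,1}$ in which the image of $\G^{(v)}$ is non-trivial.
\end{proof}

\section{Explicit computations}\label{S4}

In this section $\operatorname{char}K=p$ and $v>1$ is real. Put
\[
S(v)=T(v)\cup\{\gamma\in\Z\mid\gamma\ge v,\text{ and }p\nmid\gamma\text{ or }\gamma<pv\}.
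\]
By Proposition \ref{modp}, the break of every non-zero $\chi\in X_v$ lies in $S(v)$.

\subsection{Coefficients $c_\gamma$}
For $\chi\in X_v$ and $\gamma\in S(v)$, let $c_\gamma(\chi)\in k$ be the coefficient of $t^{-\gamma}x$ in the normal form of the image of $\chi$ in $H(B_\gamma)$.

\begin{Lem}\label{coef}
The map $\chi\mapsto(c_\gamma(\chi))$ is an isomorphism $X_v\simeq\bigoplus_{\gamma\in S(v)}k$.
\end{Lem}

\begin{proof}
Extend $\chi$ to an element of $X_{v'}$ with rational $v'\le v$. All $c_\gamma(\chi)$ can be read from its expansion in $H(B_{v'})$, so almost all vanish. If $\chi$ has break $\gamma$, then $c_\gamma(\chi)\ne0$, so the map is injective. The only coefficient of $\chi_{\gamma,c}$ is $c_\gamma=c$. Surjectivity now follows from Lemma \ref{ab} by induction on the integers in $S(v)$.
\end{proof}

\subsection{Elements $\cF_\gamma$}
Let $\mathcal A=\F_p[[\G]]$, with augmentation ideal $J$, and let $I^{(v)}$ be the kernel of $\mathcal A\to\F_p[[\G/\G^{(v)}]]$. Then $\G^{(v)}=\G\cap(1+I^{(v)})$. The rule $\chi(g-1)=\chi(g)$ identifies $X_v$ with the dual of $I^{(v)}/(JI^{(v)}+I^{(v)}J)$. Subscripts denote completed extensions of scalars, and $\sigma$ is the Frobenius of the scalars.

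By Hilbert's Theorem 90 there is $F\in1+J_{K_{sep}}$ with $g(F)=Fg$ for all $g\in\Gamma$. Then $E=\sigma(F)F^{-1}\in1+J_K$. Any such choice will do. For example, when $\mathcal A_k$ is presented as a Magnus algebra, cf.\ \cite{Ab2}, one has $E=1+\sum_a\pi^{-a}D_{a0}$, where $a\ge0$ is zero or prime to $p$.

\begin{definition}
Put $\partial_m\pi^j=\binom jm\pi^j$ and $E_n=\sigma^n(E)\cdots\sigma(E)E$. Define $\cF_{\gamma,n}\in\mathcal A_k$ by
\[
\sum_\gamma\cF_{\gamma,n}\,\pi^{-\gamma}=\sigma^{-n}\bigl(E_n^{-1}\,\partial_{p^n}E_n\bigr).
\]
Let $\cF_\gamma$ be any limit point of $(\cF_{\gamma,n})_n$ in the compact ring $\mathcal A_k$.
\end{definition}

\begin{Thm}\label{expl}
For every $v>1$, the elements $\sigma^j\cF_\gamma$ with $\gamma\in S(v)$ and $0\le j<N_0$ generate the two-sided ideal $I^{(v)}_k$. None of them can be omitted.
\end{Thm}

\begin{proof}
We claim that $\cF_\gamma\in I_k^{(\gamma)}$, and that $\chi(\cF_\gamma)=c_\gamma(\chi)$ for all $\chi\in X_\gamma$. By Lemma \ref{coef}, the $\sigma^j\cF_\gamma$ then form a topological basis of $(I^{(v)}/(JI^{(v)}+I^{(v)}J))_k$, and Nakayama's lemma gives the theorem.

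It suffices to check the claim in each finite quotient $A$ of $\mathcal A$ in which the image $V$ of $I^{(\gamma)}$ satisfies $JV=VJ=0$. By Hensel's lemma, $\iota:K_\gamma\to B_\gamma\subset C[[x]]$ extends to an embedding of $K_{sep}$ which is the identity modulo $x$. On $K$ it is $\sum_mx^m\partial_m$. Put $X=F\,\iota(F)^{-1}$, where the first factor is regarded as a constant. Then $E_nX\iota(E_n)^{-1}=\sigma^{n+1}X\equiv1$ modulo $x^{p^{n+1}}$. So the coefficient of $x^{p^n}$ in $X$ is $E_n^{-1}\partial_{p^n}E_n$.

Choose a linear complement of $V$ in $A$, and write $F=F'+y$ accordingly, with $y\in V_{K_{sep}}$. For $g\in\Gamma^{(\gamma)}$ we have $g(F)=F+(g-1)$. So $F'$ is defined over $K_\gamma$, and $\sigma y-y\in V_{K_\gamma}$ represents the invariant character $g\mapsto g-1\in V$. Let $f=\sum_{p\nmid m}f_mx^m$ be its normal form, so that
\[
\iota(\sigma y-y)=f+\sigma y_1-y_1,\qquad y_1\in V_{B_\gamma}.
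\]
Then $\iota(y)=y_1-\sum_{i\ge0}\sigma^if$ up to an element of $V$. Since $JV=VJ=0$, we get $X=X'+\sum_{i\ge0}\sigma^if$ with $X'\in A_{B_\gamma}$.

For large $n$, the coefficient of $x^{p^n}$ in $X'$ has valuation $>-p^n\gamma$. Hence $\sigma^{-n}(E_n^{-1}\partial_{p^n}E_n)\equiv f_1$ modulo terms of valuation $>-\gamma$. So for large $n$ the image of $\cF_{\gamma,n}$ is the coefficient of $t^{-\gamma}$ in $f_1$. This proves the claim.
\end{proof}

\subsection{The ideals $\cL^{(v)}$}
We use the notation of \cite{Ab3}. The Lie algebra $\cL$ of $\G_{<p,M}$ has generators $D_{an}$ over $W(k)$, and
\[
\cF^0_{\gamma,-N}=\sum a_1p^{n_1}\eta(\bar a,\bar n)[\dots[D_{a_1n_1},D_{a_2n_2}],\dots,D_{a_sn_s}].
\]
The sum is over $\sum a_ip^{n_i}=\gamma$ with $n_1\ge0$ and $n_1\ge\dots\ge n_s\ge-N$, and $\eta(\bar a,\bar n)$ are the constants of \cite[Sect.\,4.3]{Ab3}. A subset of $\cL_{W(k)}$ \emph{generates} the smallest ideal of $\cL$ whose extension of scalars contains it. We need three facts from \cite{Ab1,Ab3}:

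1) for each $r>0$ and all large $N$, the $\cF^0_{\gamma,-N}$ with $\gamma\ge r$ generate $\cL^{(r)}$;

2) $D_{an}\in\cL^{(v)}_{W(k)}$ if $a\ge(p-1)v$;

3) $\cF^0_{\gamma,-N-1}-\cF^0_{\gamma,-N}$ is a linear combination of the commutators
\[
[\dots[\cF^0_{\gamma',-N},D_{a_1,-N-1}],\dots,D_{a_s,-N-1}]
\]
with $1\le s<p$ and $\gamma=\gamma'+(a_1+\dots+a_s)/p^{N+1}$.

\begin{Thm}\label{lie}
For $v>1$ and all large $N$, the elements $\cF^0_{\gamma,-N}$ with $\gamma\in S(v)$ generate $\cL^{(v)}$.
\end{Thm}

\begin{proof}
We work modulo $\mathcal M=p\cL^{(v)}+[\cL^{(v)},\cL]$. By 1) and 2), for large $N$ a commutator in 3) vanishes unless $\gamma'<v$, all $a_i<(p-1)v$, and $\gamma'$ is a sum of fewer than $p$ numbers $ap^n$ with $a<(p-1)v$ and $n<M$. Such sums contain no infinite increasing sequence. So $\gamma'\le v-\delta$ for some $\delta>0$ independent of $N$, and then $\gamma<v$ once $N$ is large. Hence, from some $N$ on, the images of all $\cF^0_{\gamma,-N}$ with $\gamma\ge v$ do not depend on $N$.

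A non-zero linear form $\chi$ on $\cL^{(v)}/\mathcal M$ is an element of $X_v$, so its break $\gamma$ lies in $S(v)$. By 1), $\chi$ kills all $\cF^0_{\gamma',-N}$ with $\gamma'>\gamma$. It does not kill $\cL^{(\gamma)}$, so $\chi(\cF^0_{\gamma,-N})\ne0$. Thus our elements generate $\cL^{(v)}$ modulo $\mathcal M$. Since $\cL$ is nilpotent and killed by $p^M$, they generate $\cL^{(v)}$.
\end{proof}

\end{document}
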